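# When are the degree counts of sublinear preferential attachment Gaussian?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, van der Vaart, Castro and van der Hofstad conjectured in 2017 that their single-snapshot estimator of a sublinear attachment function is asymptotically normal at rate $\sqrt n$. We give a necessary and sufficient condition for this, for any number of edges per new vertex. The condition holds whenever $f(k)/k$ decreases to zero, in particular for $f(k)=k^\beta$ with $0\le\beta<1$. The conjecture is nevertheless false: it fails for $f(k)=(k+\alpha)^\beta$ when $4/5<\beta<1$ and $\alpha$ is near its lower endpoint. As an application, we show that the threshold for detecting a late changepoint in a tree is $\sqrt n$ for every nondecreasing sublinear attachment function.

## 1. Introduction

### The problem

Fix $m\ge1$ and a function $f$ on $I=\{m,m+1,\dots\}$ satisfying
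$$\inf_k f(k)>0,\qquad f(k)/k\to0. \tag{S}$$
Start from a fixed multigraph with $n_0$ vertices, all of degree at least $m$. Each new vertex sends $m$ edges, one after another. Each edge chooses an older vertex with probability proportional to $f(\text{current degree})$. Let $N_k(n)$ be the number of vertices of degree $k$ when the graph has $n$ vertices, and let $N_{>k}=\sum_{i>k}N_i$.

For $m=1$, Gao, van der Vaart, Castro and van der Hofstad [7] proved that the *empirical estimator*
$$R_k(n)=N_{>k}(n)/N_k(n)$$
converges almost surely to $f(k)/\lambda$, where $\lambda$ is the Malthusian parameter defined below. They conjectured [7, §5.2] that $\sqrt n\,(R_k(n)-f(k)/\lambda)$ has a centred normal limit.

### Previous results

* The law of large numbers for nonlinear trees is due to Rudas, Tóth and Valkó [15].
* For affine $f$, the degree counts are asymptotically normal. See Móri [13], Resnick and Samorodnitsky [14], and, for all $m$, Baldassarri and Bet [1].
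* For $m=1$ and eventually constant $f$, Gao and van der Vaart [6] deduced normality from Janson's urn theorem [10], *assuming* an eigenvalue condition. They found numerically that it generally holds for sublinear $f$, but knew no general criterion. They record the normality of $R_k(n)$ as open.
* Iksanov, Kolesko and Meiners [9] proved a fluctuation expansion for Crump–Mode–Jagers processes at deterministic times, in terms of the complex roots of the Malthusian equation. Extensions appear in [3, 12]. To use these results one must still locate the roots and pass to a fixed graph size. The usual embedding in such a process also requires $m=1$.
* For affine $f$, Bet, Bogerd, Castro and van der Hofstad [4] showed that $N_m(n)$ detects a change of rule in the last $\Delta\gg\sqrt n$ steps. Du, Gong and Xu [5], improving on [11], proved the matching lower bound. For nonlinear $f$, the results of [2] concern earlier changepoints.

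### Results

Let $\mathcal H$ be the space of functions on $I$ of polynomial growth. For $h\in\mathcal H$ and $\Re z>0$ put
$$\pi_k(z)=\frac1{z+f(k)}\prod_{i=m}^{k-1}\frac{f(i)}{z+f(i)},\qquad \hat h(z)=\sum_k h(k)\pi_k(z),\qquad \rho(z)=\frac{\hat f(z)}m .$$
A *root* is a solution of $\rho(z)=1$ with $\Re z>0$. There is exactly one real root $\lambda$, and $p_k=\lambda\pi_k(\lambda)$ is a probability distribution. Call $h$ *centred* if $p(h):=\sum_kp_kh(k)=0$. Define
$$\Theta=\sup\{\Re z/\lambda:\ z\ne\lambda\text{ a root}\},\qquad \theta(h)=\sup\{\Re z/\lambda:\ z\text{ a pole of }\hat h/(1-\rho)\},$$
with $\sup\emptyset=0$. We will see that $\theta(h)\le\Theta<1$ for centred $h$. Write $X_n(h)=\sum_kh(k)N_k(n)$.

**Theorem 1.** Assume (S), and let $h\in\mathcal H$ be real and centred.

(a) Almost surely $X_n(h)=O(n^\gamma)$ for every $\gamma>\max\{1/2,\theta(h)\}$.

(b) If $\theta(h)<1/2$, then $X_n(h)/\sqrt n\Rightarrow\mathcal N(0,m\,v_\infty(h))$, with $v_\infty$ given by (12). The convergence is joint over finitely many such $h$. The variance is positive unless $h(k)$ is a multiple of $2m-k$.

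(c) If $\theta(h)\ge1/2$, then $\sup_x\mathbb P(|X_n(h)-x|\le K\sqrt n)\to0$ for every $K$.

(d) If $\theta(h)>1/2$, then almost surely $\limsup_n n^{-\theta(h)}|X_n(h)|>0$.

**Theorem 2.** If (S) holds and $f(k)/k$ is nonincreasing, then $\Theta<1/2$.

This covers $(k+\alpha)^\beta$ for $\alpha\ge0$ and $0\le\beta<1$, as well as $\log(1+k)$ and $\min(k,K)$. More generally it covers every nonzero, nonnegative, concave function on $[0,\infty)$ that is $o(k)$.

**Theorem 3.** For $f(k)=(k+\alpha)^\beta$ with $0<\beta<1$,
$$\lim_{\alpha\downarrow-m}\Theta=\max\Big\{0,\ \cos\frac{2\pi(1-\beta)}{2-\beta}\Big\}.$$
This limit exceeds $1/2$ exactly when $\beta>4/5$, and it tends to $1$ as $\beta\uparrow1$.

**Corollary 4 (the conjecture).** Assume (S) and fix $k\ge m$.

* If $\Theta<1/2$, then $\sqrt n(R_k(n)-f(k)/\lambda)$ has a nondegenerate centred normal limit.
* If $\Theta\ge1/2$, then $\sqrt n\,|R_k(n)-f(k)/\lambda|\to\infty$ in probability.
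* If $\Theta>1/2$, then almost surely $\limsup_n\log|R_k(n)-f(k)/\lambda|/\log n=\Theta-1$.

*Proof.* Put $h=\mathbf 1_{>k}-\lambda^{-1}f(k)\mathbf 1_k$. The estimation error is $X_n(h)/N_k(n)$, and $N_k(n)/n\to p_k>0$ by Theorem 1(a). Telescoping gives $\hat h(z)=(z^{-1}-\lambda^{-1})f(k)\pi_k(z)$, which vanishes only at $\lambda$. So $h$ is centred and $\theta(h)=\Theta$. ∎

The conjecture therefore holds for the functions of Theorem 2. It fails for some increasing concave functions in the family $(k+\alpha)^\beta$, the prototype of [6], and the polynomial rate of convergence can be arbitrarily slow.

For the last result, let $f_*$ satisfy $\inf f_*>0$ and $f_*(k)=O(k)$, and suppose $f_*$ is not proportional to $f$. Let $\mathbb P_n$ be the law of the unlabelled graph on $n$ vertices. Let $\mathbb Q_n$ be its law when the last $\Delta=o(n)$ vertices use $f_*$ instead of $f$.

**Theorem 5.** Let $f$ be nondecreasing and satisfy (S).

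(i) There is a finitely supported $h$, depending only on $m,f,f_*$, such that a threshold test on $X_n(h)$ distinguishes $\mathbb P_n$ from $\mathbb Q_n$ with vanishing errors whenever $\Delta/\sqrt n\to\infty$.

(ii) If $m=1$, then $\mathrm{TV}(\mathbb P_n,\mathbb Q_n)=O(\Delta/\sqrt n)$.

Part (i) holds even when $\Theta\ge1/2$, where $N_m(n)$ itself fluctuates on a scale larger than $\sqrt n$. We do not treat non-affine $f$ of linear growth, or part (ii) for $m\ge2$.

### Method

We condition on the graph at an earlier time, transport its degree counts forward linearly, and compare the resulting drift with martingale noise of size $\sqrt n$. A similar decomposition appears in [4], where the transport is linear because the total attachment weight is deterministic. Here that weight is random. We restore linearity by a predictable change of clock, and then show that the randomness of the clock has a negligible effect on centred statistics. The role of the line $\Re z=\lambda/2$ is familiar from [9, 10].

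Theorem 5(i) extends the low-degree test of [4]. We combine degree statistics so that a nuisance term cancels while the drift survives.

## 2. The linear evolution

Write $\|h\|_r=\sup_k|h(k)|/k^r$ for $r\ge1$, and define
$$\nabla h(k)=h(k+1)-h(k),\qquad Dh=\nabla h+h(m)/m,\qquad Lh=f\,\nabla h,\qquad Ah=f\,Dh .$$
Then $\|Lh\|_{r+1}+\|Ah\|_{r+1}\le C\|h\|_r$. Constants $c,C>0$ may change from line to line.

Let $P_t$ be the semigroup of the pure birth chain with generator $L$. By (S), $\sup_kf(k)/(k+K)\to0$ as $K\to\infty$. So for each $r$ and $\varepsilon>0$ there is $K$ such that
$$w(k)=(k+K)^r\quad\text{satisfies}\quad Lw\le\varepsilon w. \tag1$$
Hence $\|P_th\|_r\le C_{r,\varepsilon}e^{\varepsilon t}\|h\|_r$.

Since $\pi_k$ is the Laplace transform of $P_t\mathbf 1_k(m)$, the function $\hat h$ is the Laplace transform of $P_th(m)$. It is holomorphic on $\Re z>0$. Integration by parts gives
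$$\widehat{Lh}(z)=z\hat h(z)-h(m),\qquad \widehat{Ah}(z)=z\hat h(z)-h(m)(1-\rho(z)). \tag2$$
In particular $\hat h(z)=O(1/|z|)$ on each half-plane $\Re z\ge\varepsilon$. Each such half-plane therefore contains finitely many roots.

The function $\rho$ is the Laplace transform of $P_tf(m)/m\ge c$. It decreases from $\infty$ to $0$ on $(0,\infty)$ with negative derivative, and $|\rho(z)|<\rho(\Re z)$ for nonreal $z$. So $\lambda$ exists and is a simple root, and $\theta(h)\le\Theta<1$ for centred $h$.

Multiplying $f$ by a constant does not change the model. **Except in the proof of Theorem 3 and the example after it, we normalise $\lambda=1$.** Then $q_k=f(k)p_k/m$ is a probability distribution, and (2) gives
$$p(Ah)=p(h),\qquad q(Dh)=p(h)/m. \tag3$$

Let $\mathcal R_zh=\int_0^\infty e^{-zt}P_th\,dt$ and $V_z=\mathcal R_zf/m$. Since $(z-L)\mathcal R_zh=h$ and $\mathcal R_zh(m)=\hat h(z)$,
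$$(z-A)\mathcal R_zh=h-\hat h(z)f/m,\qquad (z-A)V_z=(1-\rho(z))f/m. \tag4$$
If $z_0$ is a root, then (2) and (4) give
$$V_{z_0}(m)=1,\qquad AV_{z_0}=z_0V_{z_0},\qquad \widehat{V_{z_0}}(z)=\frac{1-\rho(z)}{z-z_0}. \tag5$$
We write $V=V_1$. It satisfies $c\le V(k)\le Ck$.

For $h\in\mathcal H$ define
$$T_th=P_th+\frac1m\int_0^ty(s)P_{t-s}f\,ds,\qquad y(t)=T_th(m). \tag6$$
Evaluated at $m$, this is a renewal equation for $y$. Its unique continuous solution grows at most exponentially and has Laplace transform $\hat h/(1-\rho)$. So (6) defines $T_th$.

Differentiating gives $\partial_tT_th=AT_th$. If $\|h\|_r<\infty$, then $T_th$ and its first two time derivatives are bounded in $\|\cdot\|_{r+2}$, locally uniformly in $t$. By (3), $p(T_th)=e^tp(h)$.

**Lemma 6.** If $h$ is centred, $\|h\|_r<\infty$ and $\gamma>\theta(h)$, then $\|T_th\|_r\le Ce^{\gamma t}$.

*Proof.* The function $y(t)-P_th(m)$ has Laplace transform $\hat h\rho/(1-\rho)$. This is holomorphic on $\Re z>\theta(h)$ and is $O(|z|^{-2})$ on $\Re z\ge\gamma$. Moving the line of the inversion integral to $\Re z=\gamma$ gives $y(t)=O(e^{\gamma t})$. Now use (6), and (1) with $\varepsilon<\gamma$. ∎

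## 3. Linearising the graph process

We index time by edges, starting at $j_0=mn_0$, so that the $n$th vertex is completed at time $mn$. Let $\mathcal F_j$ be the history at time $j$, and let $\nu_j$ be the counting measure of the degrees of the $\lfloor j/m\rfloor$ completed vertices. Thus $X_n(h)=\nu_{mn}(h)$. The total weight $S_j=\nu_j(f)$ satisfies $cj\le S_j\le Cj$.

Let $K_{j+1}$ be the degree of the vertex chosen by the next edge. Put $Z_j=\nu_j+\{j/m\}\delta_m$, where $\{\cdot\}$ is the fractional part. Then
$$Z_{j+1}(h)-Z_j(h)=Dh(K_{j+1})=\frac{\nu_j(Ah)}{S_j}+\xi_{j+1}(h), \tag7$$
where $\xi_{j+1}(h)$ is a martingale difference, linear in $h$. Let $M_j=\sum_{j_0<i\le j}\xi_i$, a finitely supported signed measure. For a signed measure $\mu$ write $|\mu|_r=\sum_kk^r|\mu(\{k\})|$.

**Lemma 7.** For each $r$ we have $\mathbb E|Z_j|_r\le Cj$, $\ \mathbb EK_j^r\le C$ and $\mathbb E|M_j|_r\le C\sqrt j$.

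*Proof.* Take $w$ as in (1), with $\varepsilon/S_j\le1/(2j)$. Then
$$\mathbb EZ_{j+1}(w)\le\Big(1+\frac1{2j}\Big)\mathbb EZ_j(w)+\frac{w(m)}m,$$
and induction gives the first bound. Next, $\mathbb EK_{j+1}^r\le C\,\mathbb E|Z_j|_{r+1}/j\le C$. Finally, $D\mathbf 1_k$ is bounded by $1$ in modulus and vanishes below $k-1$. Hence
$$\mathbb EM_j(\mathbf 1_k)^2\le\sum_{i\le j}\mathbb P(K_i\ge k-1)\le Cjk^{-2r-4}.$$
Take square roots, multiply by $k^r$ and sum over $k$. ∎

Define the clock $s_j=\sum_{j_0\le i<j}1/S_i$.

**Lemma 8.** Almost surely $\log Z_j(V)-s_j$ converges. In particular $\sup_j|s_j-\log j|<\infty$.

*Proof.* We have $cj\le Z_j(V)\le Cj$. Write $Z_{j+1}(V)=Z_j(V)(1+x_j)$. Since $DV=V/f$, we have $0\le x_j\le CK_{j+1}/j$, so $\sum\mathbb Ex_j^2<\infty$. Since $AV=V$, we have $\mathbb E[x_j\mid\mathcal F_j]=1/S_j+O(j^{-2})$. Martingale convergence and $|\log(1+x)-x|\le x^2$ show that $\sum_j(\log(1+x_j)-1/S_j)$ converges. ∎

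Put $\nu^t=\nu_j$ for $s_j\le t<s_{j+1}$, and define the signed measure $U_t$ by
$$\nu^t(h)=U_t(h)+\int_0^t\nu^s(Ah)\,ds. \tag8$$
By (7), for $s_j\le t<s_{j+1}$ we have $U_t=M_j+E_t$, where
$$E_t(h)=Z_{j_0}(h)-\{j/m\}h(m)-(t-s_j)\nu_j(Ah).$$
Fix $r$ large enough for the test functions under consideration. Let $e_j$ and $u_j$ be the suprema of $|E_t|_r$ and $|U_t|_r$ over $[s_j,s_{j+1})$. Lemma 7 gives $\mathbb Ee_j\le C$ and $\mathbb Eu_j\le C\sqrt j$.

By (8), the map $s\mapsto(\nu^s-U_s)(T_{t-s}h)$ is absolutely continuous with derivative $U_s(AT_{t-s}h)$. Thus, for $0\le x\le x'\le t$,
$$\Big[\nu^s(T_{t-s}h)\Big]_{s=x}^{x'}=\Big[U_s(T_{t-s}h)\Big]_{s=x}^{x'}+\int_x^{x'}U_s(AT_{t-s}h)\,ds. \tag9$$
This identity is pathwise, so the times may be random.

Take $x=0$, $x'=s_\ell$ and $t=s_J$ with $\ell\le J$, and note that $U_0=\nu^0$. For centred $h$ and $\gamma>\theta(h)$, Lemmas 6 and 8 give
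$$|\nu_\ell(T_{s_J-s_\ell}h)|\le\Lambda\Big[(J/\ell)^\gamma u_\ell+\sum_{j<\ell}(J/j)^\gamma\,\frac{u_j}j\Big], \tag{10}$$
where $\Lambda$ is an almost surely finite random variable that does not depend on $\ell$ or $J$.

## 4. Proof of Theorem 1

### Part (a)

Take $\ell=J$ and $\gamma>\max\{1/2,\theta(h)\}$ in the derivation of (10). The series $\sum_ju_jj^{-1-\gamma}$ has finite mean, so the integral term is $O(J^\gamma)$ almost surely. The boundary term is $U_{s_J}(h)=M_J(h)+O(1)$. This is $o(J^\gamma)$ almost surely, by martingale convergence and Kronecker's lemma, because the increments have bounded second moments. ∎

Since $\Theta<1$, part (a) gives $m\nu_j(h)/j\to p(h)$ for every $h\in\mathcal H$. By Scheffé's lemma and Lemma 8, almost surely
$$|m\nu_j/j-p|_r\to0\ \text{ for all }r,\qquad S_j/j\to1,\qquad s_j-\log j\ \text{ converges}. \tag{11}$$

### The contribution of a final window

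For real $h\in\mathcal H$ and $0<a\le\infty$ put
$$v_a(h)=\int_0^ae^{-t}\operatorname{Var}_q(DT_th)\,dt. \tag{12}$$

**Lemma 9.** Fix $a<\infty$ and a real $h\in\mathcal H$, and let $\ell=\lfloor e^{-a}J\rfloor$. As $J\to\infty$,
$$\nu_J(h)=\nu_\ell(T_{s_J-s_\ell}h)+G_J(h)+o_{\mathbb P}(\sqrt J),\qquad G_J(h)=\sum_{j=\ell+1}^J\xi_j(T_{\log(J/j)}h).$$
The conditional law of $G_J(h)/\sqrt J$ given $\mathcal F_\ell$ converges weakly, in probability, to $\mathcal N(0,v_a(h))$.

*Proof.* Use (9) with $x=s_\ell$ and $x'=t=s_J$. The difference $s_J-s_\ell$ is bounded by a constant, so the terms containing $E_s$ contribute $O_{\mathbb P}(1)$. With $g_j=T_{s_J-s_j}h$, the remaining terms equal
$$M_J(g_J)-M_\ell(g_\ell)+\sum_{j=\ell}^{J-1}M_j(g_j-g_{j+1}). \tag{13}$$
Let $\bar g_j=T_{\log(J/j)}h$, and take $r$ large. By (11) and Taylor's formula, almost surely and uniformly over the window,
$$\|g_j-\bar g_j\|_r=o(1),\qquad\|(g_j-g_{j+1})-(\bar g_j-\bar g_{j+1})\|_r=o(1/J).$$
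By Lemma 7, replacing $g_j$ by $\bar g_j$ changes (13) by $o_{\mathbb P}(\sqrt J)$. Summation by parts then turns (13) into $G_J(h)$.

The functions $\bar g_j$ are deterministic, so $G_J(h)$ is a sum of martingale differences. By (11), the conditional law of $K_j$ converges to $q$ in every norm $|\cdot|_r$. The predictable variance of $G_J(h)/\sqrt J$ therefore converges to
$$\int_{e^{-a}}^1\operatorname{Var}_q(DT_{\log(1/x)}h)\,dx=v_a(h).$$
The fourth moments of its increments sum to $O(1/J)$, by Lemma 7.

Every subsequence has a further subsequence along which, almost surely, these variance and Lyapunov conditions hold under the conditional laws given $\mathcal F_\ell$. The martingale central limit theorem [8, Corollary 3.1] finishes the proof. ∎

### Part (b)

Choose $\theta(h)<\gamma<1/2$. Lemma 6 gives $v_\infty(h)<\infty$. The bracket in (10) has mean at most
$$CJ^\gamma\ell^{1/2-\gamma}\le C\sqrt J\,e^{-(1/2-\gamma)a},$$
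with $C$ independent of $a$. Let $J\to\infty$ and then $a\to\infty$ in Lemma 9. This gives $\nu_J(h)/\sqrt J\Rightarrow\mathcal N(0,v_\infty(h))$. Now put $J=mn$.

The admissible $h$ form a vector space, so joint convergence follows by the Cramér–Wold device. If $v_\infty(h)=0$, then $Dh$ is constant, and the constant is $0$ by (3). This means $h(k)=h(m)(2m-k)/m$. ∎

### Part (c)

*Step 1: $v_\infty(h)=\infty$.* The function $y(t)=T_th(m)$ satisfies $y'(t)=f(m)DT_th(m)$. Since $q(DT_th)=0$, we get $y'(t)^2\le C\operatorname{Var}_q(DT_th)$.

Suppose $v_\infty(h)<\infty$. By Cauchy–Schwarz, the Laplace transform of $y'$ is then holomorphic on $\Re z>1/2$ and bounded by $C(\Re z-1/2)^{-1/2}$. But this transform equals $z\hat h(z)/(1-\rho(z))-h(m)$, which has a pole with real part at least $1/2$. This is a contradiction.

*Step 2: predicting the clock.* Fix $a$, let $\ell$ be as in Lemma 9, and put $\Phi(s)=\nu_\ell(T_s1)$. By (11), almost surely both $m\Phi(s)/\ell$ and its derivative converge to $e^s$ uniformly on $[0,a+1]$. For large $J$ there is thus a unique $\tau\in[0,a+1]$ with $\Phi(\tau)=J/m$. Set $\tau=0$ otherwise. Then $\tau$ is $\mathcal F_\ell$-measurable.

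Lemma 9 for the constant function $1$ gives $\Phi(s_J-s_\ell)=J/m+O_{\mathbb P}(\sqrt J)$. Since $s_J-s_\ell\to a$, it follows that $s_J-s_\ell-\tau=O_{\mathbb P}(J^{-1/2})$.

The function $AT_sh$ is centred. So (11) gives $\partial_s\nu_\ell(T_sh)=o(J)$ uniformly on $[0,a+1]$. Consequently
$$\nu_J(h)=\nu_\ell(T_\tau h)+G_J(h)+o_{\mathbb P}(\sqrt J).$$
The first term on the right is $\mathcal F_\ell$-measurable. The conditional limit in Lemma 9 now yields
$$\limsup_J\sup_x\mathbb P\big(|\nu_J(h)-x|\le K\sqrt J\big)\le\frac{2(K+1)}{\sqrt{2\pi v_a(h)}}.$$
Let $a\to\infty$ and use Step 1. ∎

### Part (d)

Let $\tilde\nu_z=\int_0^\infty e^{-zt}\nu^t\,dt$ and $\tilde U_z=\int_0^\infty e^{-zt}U_t\,dt$. By Lemmas 7 and 8, almost surely these integrals converge absolutely in every $|\cdot|_r$, for $\Re z>1$ and $\Re z>1/2$ respectively.

Equation (8) gives $\tilde\nu_z((z-A)g)=z\tilde U_z(g)$ for $g\in\mathcal H$. Put $W(z)=z\tilde U_z(V_z)$. By (4), for $\Re z>1$,
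$$\tilde\nu_z(h)=z\tilde U_z(\mathcal R_zh)+W(z)\frac{\hat h(z)}{1-\rho(z)}. \tag{14}$$
Both $W(z)$ and $\tilde U_z(\mathcal R_zh)$ are holomorphic on $\Re z>1/2$. Let $z_0$ be a pole of $\hat h/(1-\rho)$ with $\Re z_0=\theta:=\theta(h)$.

We claim that $W(z_0)\ne0$ almost surely. For the eigenfunction $V_{z_0}$, equation (8) is a scalar linear equation, with solution
$$\nu^t(V_{z_0})=e^{z_0t}W(z_0)+U_t(V_{z_0})-z_0\int_t^\infty e^{z_0(t-s)}U_s(V_{z_0})\,ds .$$
At $t=s_J$, the last two terms are bounded by a finite random constant times
$$u_J+\sum_{j\ge J}(J/j)^\theta\,\frac{u_j}j=O_{\mathbb P}(\sqrt J).$$
So $\nu_J(V_{z_0})=O_{\mathbb P}(\sqrt J)$ on the event $\{W(z_0)=0\}$. By (5), $V_{z_0}$ is centred, and its real part or its imaginary part satisfies the hypothesis of (c). The event therefore has probability zero.

Thus the right side of (14) almost surely has a pole at $z_0$. Suppose that $X_n(h)=o(n^\theta)$ on some sample path. By Lemma 7, almost surely $K_j=O(j^\varepsilon)$ for every $\varepsilon>0$. Hence $\nu_j(h)=o(j^\theta)$ at all edge times, and $\nu^t(h)=o(e^{\theta t})$. Then $\tilde\nu_z(h)$ is holomorphic on $\Re z>\theta$, and it is $o(1/x)$ at $z=z_0+x$ as $x\downarrow0$. This is incompatible with a pole at $z_0$. ∎

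## 5. Locating the roots

### Proof of Theorem 2

We first show that $u(k)=V(k)/k$ is nonincreasing. The equation $V=f\,(\nabla V+1/m)$ can be written as
$$g_k:=(k+1)\nabla u(k)=u(k)\Big(\frac k{f(k)}-1\Big)-\frac1m .$$
Suppose $g_k>0$ for some $k$. Then $u(k+1)>u(k)>0$ and $k/f(k)>1$. Since $k/f(k)$ is nondecreasing, $g_{k+1}\ge g_k$. By induction, $\nabla u(i)\ge g_k/(i+1)$ for all $i\ge k$. Then $u$ is unbounded, contradicting $V(k)\le Ck$.

It follows that $\nabla V(k)\le u(k)\le u(m)=1/m$, and so $V\le2f/m$. In other words,
$$\kappa:=f/m-V/2\ge0 .$$
The function $\kappa$ is not identically zero. Otherwise $\nabla V\equiv1/m$ and $f(k)=k/2$, contrary to (S). By (5),
$$1-\hat\kappa(z)=(1-\rho(z))\,\frac{z-1/2}{z-1}.$$
So $\hat\kappa(1/2)=1$, and $\hat\kappa(z)=1$ at every root $z\ne1$.

Such a root is nonreal, and $\hat\kappa$ is the Laplace transform of $P_t\kappa(m)$, which is positive for $t>0$. Hence
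$$\hat\kappa(1/2)=|\hat\kappa(z)|<\hat\kappa(\Re z),$$
which forces $\Re z<1/2$. Only finitely many roots have $\Re z\ge1/4$, so $\Theta<1/2$. ∎

### Proof of Theorem 3

Here $f$ is not normalised. Put $\eta=m+\alpha\in(0,1]$ and $d=1/(1-\beta)$. Then
$$\rho_\eta(z)=\frac1m\,\frac{\eta^\beta}{z+\eta^\beta}\,F_\eta(z),\qquad F_\eta(z)=\sum_{k\ge0}\prod_{i=1}^k\frac1{1+z(i+\eta)^{-\beta}} .$$
For real $x>0$ we have $F_0(x)\le F_\eta(x)\le F_1(x)=(1+x)(F_0(x)-1)$. As $x\downarrow0$,
$$x^dF_0(x)=\int_0^\infty\prod_{1\le i\le ux^{-d}}\frac1{1+xi^{-\beta}}\,du\longrightarrow\int_0^\infty e^{-d\,u^{1/d}}\,du=:c_d .$$
Dominated convergence applies because, for $x\le1$, the integrand is at most $\exp(-d(u^{1/d}-1)/2)$. Thus $F_\eta(x)\sim c_dx^{-d}$ as $x\downarrow 0$, uniformly in $\eta$.

Now let $\eta\downarrow0$. For fixed $x>0$ we have $\rho_\eta(x)\to0$, so the real root satisfies $\lambda_\eta\to0$. Then $F_\eta(\lambda_\eta)\to\infty$, and the equation $\rho_\eta(\lambda_\eta)=1$ gives $\eta^\beta/\lambda_\eta\to0$. Therefore, for real $w>0$,
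$$\rho_\eta(\lambda_\eta w)=\frac{\rho_\eta(\lambda_\eta w)}{\rho_\eta(\lambda_\eta)}\longrightarrow w^{-(d+1)}.$$
Since $|\rho_\eta(z)|\le\rho_\eta(\Re z)$, Vitali's theorem extends this to locally uniform convergence on $\Re w>0$.

Because $Lf\ge0$, equation (2) gives $|z\rho_\eta(z)|\le(\Re z)\,\rho_\eta(\Re z)$. So for each $\delta>0$, the rescaled roots $w$ with $\delta\le\Re w\le1$ stay in a compact set. By Hurwitz's theorem, the rescaled roots converge in $\Re w>0$, with multiplicity, to the solutions of $w^{d+1}=1$ (principal branch). These solutions are simple, and they are the points $e^{2\pi ij/(d+1)}$ with $j\in\mathbb Z$ and $|2\pi j/(d+1)|<\pi/2$. Since $d+1=(2-\beta)/(1-\beta)$, the theorem follows. ∎

**A bounded counterexample.** Take $m=1$, $f(k)=1$ for $k\le6$, and $f(k)=M$ for $k\ge7$. Summing geometric series turns $\rho(z)=1$ into
$$(z-1)(z+1)^6=M-1.$$
As $M\to\infty$, the solutions divided by $M^{1/7}$ tend to the seventh roots of unity. Hence $\Theta\to\cos(2\pi/7)>1/2$. So normality also fails for some of the eventually constant functions considered in [6].

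## 6. Late changepoints

### Proof of Theorem 5(i)

Put $b(h)=p(f_*Dh)/p(f_*)$. Let $\mathcal Z$ be the finite set of roots with $\Re z\ge1/2$, including $1$, and let $n_z$ be the multiplicity of $z$.

**Claim.** There is a real, finitely supported $h$ with $b(h)\ne0$ such that $\hat h^{(i)}(z)=0$ for all $z\in\mathcal Z$ and $0\le i<n_z$.

*Proof.* The constraints are invariant under complex conjugation, so it suffices to find a complex $h$. If none exists, then on finitely supported functions $b$ is a linear combination of the constraints:
$$b(\mathbf 1_k)=\sum_{z\in\mathcal Z}\sum_{i<n_z}c_{z,i}\,\pi_k^{(i)}(z)\qquad(k\in I).$$
Consider sequences indexed by large $k$, and the operator $(L^*x)_k=f(k-1)x_{k-1}-f(k)x_k$. It satisfies $(L^*-z)\pi^{(i)}(z)=i\,\pi^{(i-1)}(z)$.

Call a sequence *tame* if it is $O(k^Cp_k)$ for some $C$. Since $p_{k-1}/p_k=O(k)$, the sequence $b(\mathbf 1_k)$ is tame, and $L^*$ preserves tameness.

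Suppose $c_{z,i}\ne0$ for some $z\ne1$, with $i$ maximal for this $z$. Applying $(L^*-z)^i\prod_{z'\ne z}(L^*-z')^{n_{z'}}$ shows that $\pi(z)$ is tame. We now show that, on the contrary,
$$\frac{|\pi_k(z)|}{p_k}=\prod_{j=m}^k\frac{1+f(j)}{|z+f(j)|}$$
grows faster than every polynomial.

* If $f\to\infty$, the logarithm of the $j$th factor is asymptotic to $(1-\Re z)/f(j)$. This is much larger than $1/j$, by (S).
* If $f\uparrow M<\infty$, it suffices to show $|z+M|<1+M$. The expression $|z+x|^2-(1+x)^2$ decreases in $x$. So if the inequality failed, we would have $|\pi_k(z)|\le p_k$ for all $k$. Then $\rho(z)=\rho(1)$ would force $\pi_m(z)=p_m$, that is, $z=1$.

Hence only $z=1$ occurs, and $b=c\,p$ on finitely supported functions. By dominated convergence the same holds on bounded functions. Taking $h=1$ gives $c=1/m$, so $b(h)=q(Dh)$ by (3). Taking $h=\mathbf 1_{>k}$, for which $Dh=\mathbf 1_k$, shows that $f_*$ is proportional to $f$. This contradiction proves the claim. ∎

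The function $h$ of the claim is centred and has $\theta(h)<1/2$. By Theorem 1(b), $X_n(h)=O_{\mathbb P}(\sqrt n)$ under the null, and $X_{n-\Delta}(h)=O_{\mathbb P}(\sqrt n)$ under the alternative.

After the change, each degree count moves by $O(\Delta)=o(n)$. The mean degree tends to $2m$, which equals $\sum_kkp_k$ by (3). By Scheffé's lemma, $|m\nu_j/j-p|_1\to0$ in probability, uniformly over the last $m\Delta$ steps. The bounded increments $Dh(K_j)$ therefore have conditional means $b(h)+o_{\mathbb P}(1)$, uniformly over these steps. Under the alternative, then,
$$X_n(h)=m\Delta\,(b(h)+o_{\mathbb P}(1))+O_{\mathbb P}(\sqrt n).$$
Rejecting when $|X_n(h)|>a_n$, for any $\sqrt n\ll a_n\ll\Delta$, gives vanishing errors. ∎

### Proof of Theorem 5(ii)

We use the interpolation step of Du, Gong and Xu [5]: move the changepoint one step at a time, and apply the triangle and data-processing inequalities. It then suffices to show that changing only the last step costs $O(n^{-1/2})$ in total variation.

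We also use a standard maximal inequality. If $\psi_u$ are independent right-continuous processes on an interval, and $\sup|\psi_u|$ plus the total variation of $\psi_u$ is at most $W_u$, then
$$\mathbb E\sup_t\Big|\sum_u(\psi_u(t)-\mathbb E\psi_u(t))\Big|^2\le C\sum_u\mathbb EW_u^2. \tag{15}$$
To see this, reduce to nondecreasing $\psi_u$ with values in $[0,W_u]$, and symmetrise. Conditionally on the processes, the symmetrised sum is sub-Gaussian. Its squared metric between $s<t$ is at most $\sum_uW_u(\psi_u(t)-\psi_u(s))$. So the covering number at radius $\varepsilon(\sum W_u^2)^{1/2}$ is at most $1+\varepsilon^{-2}$, and Dudley's entropy bound [16, §2.2] gives (15).

*Step 1: independent clusters.* Condition on the graph with $\ell=\lfloor n/2\rfloor$ vertices. Let $d_u$ be its degrees, and put $B=\ell^{-1}\sum_ud_u^6\ge1$. By Lemma 7 and Jensen's inequality, $B^{3/2}$ has bounded mean. Expectations below are conditional on this graph.

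Continue in continuous time, with each vertex of degree $k$ receiving a new leaf at rate $f(k)$. Let $\Gamma(t)$ be the resulting graph and $Y(t)$ its number of vertices, and write $S_g(t)=\sum_vg(\deg v)$. Both $S_f$ and $S_{f_*}$ lie between $cY$ and $CY$. So $\frac d{dt}\mathbb EY\ge cn$, and there are constants $0<t_0<t_1$ with $\mathbb EY(t_0)\le3n/4$ and $\mathbb EY(t_1)\ge2n$.

Define $t_*\in[t_0,t_1]$ by $\mathbb EY(t_*)=n$. Choose $\omega$ so that $w=\omega f_*-f$ satisfies $\mathbb ES_w(t_*)=0$. Then $0<\omega\le C$ and $|w(k)|\le Ck$.

For an old vertex $u$, let $\mathcal C_u(t)$ be the ordered tree formed by $u$, its new children and their descendants. These clusters are independent Markov chains. Let $\kappa$ denote the total degree of a cluster's vertices. It jumps by $2$ at rate at most $C\kappa$, so $\mathbb E\kappa_u(t_1)^6\le Cd_u^6$.

*Step 2: a local likelihood ratio.* Write $P^u_t(\sigma)=\mathbb P(\mathcal C_u(t)=\sigma)$ and define
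$$\Psi_u(t,\sigma)=\sum_{\sigma'\to\sigma}w(k_{\sigma'\sigma})\frac{P^u_t(\sigma')}{P^u_t(\sigma)},\qquad \Psi(t)=\sum_u\Psi_u(t,\mathcal C_u(t)).$$
The first sum runs over the transitions into $\sigma$, and $k_{\sigma'\sigma}$ is the degree in $\sigma'$ of the vertex that receives the leaf. Write $\Gamma+v$ for $\Gamma$ with a leaf added at $v$. By independence of the clusters, for every bounded function $F$ of the unlabelled graph,
$$\mathbb E\sum_vw(\deg v)F(\Gamma(t)+v)=\mathbb E[F(\Gamma(t))\Psi(t)]. \tag{16}$$
In particular $\mathbb E\Psi=\mathbb ES_w$.

If $\sigma$ has $e$ edges, then $P_t^u(\sigma)$ is a positive combination, over birth orders, of terms $t^e\int\exp(-t\sum_ix_ir_i)\,dx$. The integral is over the unit simplex, and the $r_i\le C\kappa$ are the successive total jump rates. Hence $|\partial_t\log P^u_t(\sigma)|\le C\kappa$ on $[t_0,t_1]$. The forward equation then gives
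$$\sum_{\sigma'\to\sigma}f(k_{\sigma'\sigma})P^u_t(\sigma')\le C\kappa\,P^u_t(\sigma).$$
Since $|w(k)|\le Ckf(k)$, we obtain $|\Psi_u|\le C\kappa^2$ and $|\partial_t\Psi_u|\le C\kappa^3$.

*Step 3: uniform control.* A cluster jumps at most $\kappa_u(t_1)$ times before $t_1$. So (15) applies to each of $Y$, $S_w$ and $\Psi$, with $W_u=C\kappa_u(t_1)^3$. Thus
$$\Xi=\sup_{[t_0,t_1]}\big(|Y-\mathbb EY|+|S_w-\mathbb ES_w|+|\Psi-\mathbb E\Psi|\big)\quad\text{satisfies}\quad\mathbb E\Xi^2\le CnB .$$
A birth at a vertex of degree $k$ occurs at rate $O(k)$ and changes $S_w$ by $O(k)$. Hence $|\frac d{dt}\mathbb ES_w|\le CnB$ on $[t_0,t_1]$.

If $t\in[t_0,t_1]$ and $Y(t)\in\{n-1,n\}$, then $|t-t_*|\le C(\Xi+1)/n$. Therefore, at such times,
$$|S_w(t)|+|\Psi(t)|\le CB(\Xi+1). \tag{17}$$

*Step 4: conclusion.* Let $|F|\le1$ be supported on graphs with $n$ vertices. For a graph $\Gamma$ with $n-1$ vertices put
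$$\varphi(\Gamma)=\sum_v\Big(\frac{f_*(\deg v)}{S_{f_*}}-\frac{f(\deg v)}{S_f}\Big)F(\Gamma+v).$$
We must bound $\mathbb E\varphi(\Gamma^-)$, where $\Gamma^-$ is the graph of size $n-1$. We have $|\varphi|\le2$ and
$$\Big|S_f\,\varphi(\Gamma)-\sum_vw(\deg v)F(\Gamma+v)\Big|\le|S_w|.$$

The jump from size $n-1$ to size $n$ falls outside $[t_0,t_1]$ with probability at most $\mathbb P(\Xi\ge n/4)\le CB/n$. This jump has intensity $S_f(t)\mathbf 1\{Y(t)=n-1\}$. Using (16) and then (17),
$$\begin{aligned}|\mathbb E\varphi(\Gamma^-)|&\le\frac{CB}n+\int_{t_0}^{t_1}\mathbb E\big[|\Psi(t)|\mathbf 1\{Y(t)=n\}+|S_w(t)|\mathbf 1\{Y(t)=n-1\}\big]\,dt\\&\le\frac{CB}n+CB\,\mathbb E[(\Xi+1)H],\end{aligned}$$
where $H$ is the total time that $Y$ spends in $\{n-1,n\}$.

The jump rates at these sizes are at least $cn$, so $\mathbb EH^2\le C/n^2$. By Cauchy–Schwarz, $|\mathbb E\varphi(\Gamma^-)|\le CB^{3/2}/\sqrt n$. Averaging over the graph of size $\ell$ completes the proof. ∎
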